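\documentclass[oneside,english,reqno]{amsart}
\usepackage{palatino}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Planar excited random walk has linear speed: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

A walker on $\mathbb{Z}^{2}$ finds one cookie at each vertex and eats it on first arrival. The step that follows a cookie is biased to the right, and every other step is unbiased. This is the excited random walk of Benjamini and Wilson \cite{BW03}; see \cite{KZ13} for a survey. Its position $E(n)$ satisfies, almost surely,
\begin{equation}
\liminf_{n\to\infty}\frac{E(n)_{1}}{n}>0,\label{eq:speed}
\end{equation}
where the subscript denotes the horizontal coordinate. This was proved in dimensions $\geq4$ in \cite{BW03}, and by Kozma in dimensions three \cite{K03} and two \cite{K05}. The planar theorem of \cite{K05} is quantitative: $E(n)_{1}>cn$ outside an event of probability $Ce^{-c\log^{2}n}$. We give a short proof of that theorem, with the smaller error $Ce^{-cn^{1/8}}$, using only Azuma's inequality.

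The earlier proofs have two stages. One first shows that $n$ steps visit many more than $\sqrt{n}$ vertices, and then upgrades this to linear speed. Kozma does the first stage by coupling with a simple random walk and counting its tan points, as in \cite{BW03}, and the second by an induction on scales. B\'erard and Ram\'{\i}rez \cite{BR07} keep the tan points and do the second stage with regeneration times, for which they prove a stretched exponential tail. Menshikov, Popov, Ram\'{\i}rez and Vachkovskaia \cite{MPRV12} also use regeneration times, but replace the tan points by martingale estimates which give a range of $n^{1/2+\alpha}$ for any arrangement of the cookies. The idea that such a uniform range bound should suffice is theirs. Both \cite{BR07} and \cite{MPRV12} also prove limit theorems, which we do not address.

For the first stage we follow the logarithmic potential of the visited set, evaluated at the walker. It shows that $L$ steps typically visit at least $cL^{2/3}$ vertices. This device, including the bound on the sum of gradients in lemma \ref{lem:f}, appears in Qin's work on balanced excited random walk \cite{Q26}. Related potential arguments for once-reinforced and centrally excited walks, with the same exponent $2/3$, are in \cite{BP26,BNPS26}. We use the explicit function $\log(1+|z|^{2})$ in place of the potential kernel, so no random walk asymptotics are needed.

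The main point of this note is that the second stage can be done by a deterministic count (lemma \ref{lem:count}), with no induction on scales and no regeneration times. Stand at time $t$ and look backwards. Once the cookies outweigh the noise, the $j$-th most recent cookie was eaten at a distance of order $j$ to the left of the walker. So if the last $L$ steps made no progress beyond the noise level, which is about $\sqrt{L}$, then only about $\sqrt{L}$ vertices, old or new, were available to them. This contradicts the first stage unless $L$ is bounded. Hence at most times the walker has just eaten a cookie.

\section{Preliminaries}

\begin{defn*}
Fix $0<\epsilon\leq\frac{1}{4}$ and write $e=(1,0)$. The $\epsilon$-excited random walk is the nearest neighbour process $E$ on $\mathbb{Z}^{2}$ with $E(0)=(0,0)$ and the following steps. Call a time $t\geq0$ \textbf{fresh} if $E(t)\neq E(u)$ for all $u<t$. If $t$ is fresh then, given the past, $E(t+1)-E(t)$ equals $\pm e$ with probability $\frac{1}{4}\pm\epsilon$ and $(0,\pm1)$ with probability $\frac{1}{4}$ each. Otherwise all four steps have probability $\frac{1}{4}$.
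\end{defn*}

(This is the walk of \cite{BW03} and of the introduction to \cite{K05}. The formal definition in \cite{K05} interchanges the two cases by a misprint.)

\begin{thm*}
There are $C,c>0$, depending only on $\epsilon$, such that for all $n\geq1$,
\[
\mathbb{P}\big(E(n)_{1}>cn\big)>1-Ce^{-cn^{1/8}}.
\]
\end{thm*}

Since $\log^{2}n\leq Cn^{1/8}$, this contains the theorem of \cite{K05}, and (\ref{eq:speed}) follows by the Borel--Cantelli lemma.

Times are integers. We write $E[s,t]=\{E(u):s\leq u\leq t\}$ and $\mathcal{F}_{t}=\sigma(E(0),\dotsc,E(t))$, with $\mathcal{F}_{t}=\mathcal{F}_{0}$ for $t<0$. Positive constants depending only on $\epsilon$ are denoted by $C$ and $c$, and may vary between occurrences unless they are numbered.

Let $N(s,t)$ be the number of fresh times $u$ with $s\leq u<t$. Then $M(t):=E(t)_{1}-2\epsilon N(0,t)$ is a martingale with increments bounded by $2$, and
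\begin{equation}
E(t)_{1}-E(u)_{1}=2\epsilon N(u,t)+M(t)-M(u)\qquad(u\leq t).\label{eq:decomp}
\end{equation}
Azuma's inequality \cite{A67} states that a sum of $k$ martingale differences, each bounded by $b$ in absolute value, exceeds $a>0$ in absolute value with probability at most $2\exp(-a^{2}/(2kb^{2}))$.

\section{Proof}

Let $f(z)=\log(1+|z|^{2})$, and let $\Delta f(z)$ be the average of $f$ over the four neighbours of $z$, minus $f(z)$.

\begin{lem}
\label{lem:f}We have $\Delta f\geq0$ on $\mathbb{Z}^{2}$ and $\Delta f(0)=\log2$. Further, if $r\geq1$ and $A\subset\mathbb{Z}^{2}$ has at most $r$ points, then
\[
\sum_{z\in A}|f(z+e)-f(z-e)|\leq C\sqrt{r}.
\]
\end{lem}

\begin{proof}
Let $z=(x,y)$ and $q=1+|z|^{2}$. The product of $1+|w|^{2}$ over the four neighbours $w$ of $z$ is
\begin{align*}
\big((q+1)^{2}-4x^{2}\big)\big((q+1)^{2}-4y^{2}\big) & \geq(q+1)^{2}\big((q+1)^{2}-4(q-1)\big)\\
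 & =q^{4}+2q^{2}+8q+5>q^{4}.
\end{align*}
So $\Delta f\geq0$. The value at $0$ is immediate. By the mean value theorem, $|f(z+e)-f(z-e)|\leq C/(1+|z|)$. Hence the points with $|z|\leq\sqrt{r}$ contribute at most $C\sqrt{r}$ to the sum altogether, and every other point contributes at most $C/\sqrt{r}$.
\end{proof}

\begin{lem}
\label{lem:range}For all times $s\leq t$ and all real $r\geq1$,
\[
\mathbb{P}\big(|E[s,t]|\leq r\,\big|\,\mathcal{F}_{s}\big)\leq2\exp\big(-c(t-s)r^{-3/2}\big).
\]
\end{lem}

\begin{proof}
Let $\tau$ be the first time $u\geq s$ with $|E[s,u]|>r$, and for $u\geq s$ put
\[
Y(u)=\sum_{v\in E[s,u]}f(E(u)-v).
\]
Since $f(0)=0$, we have $Y(s)=0$ and $Y(u+1)=\sum_{v\in E[s,u]}f(E(u+1)-v)$, whether or not $E(u+1)$ belongs to $E[s,u]$. Let $A=E(u)-E[s,u]$, a set which contains $0$. For $s\leq u<\tau$, lemma \ref{lem:f} gives
\begin{align*}
\mathbb{E}\big(Y(u+1)-Y(u)\,\big|\,\mathcal{F}_{u}\big) & =\sum_{z\in A}\Delta f(z)+\epsilon\mathbf{1}_{\{u\text{ fresh}\}}\sum_{z\in A}\big(f(z+e)-f(z-e)\big)\\
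 & \geq\log2-C\sqrt{r}\,\mathbf{1}_{\{u\text{ fresh}\}}.
\end{align*}
At most $r$ of the times $s\leq u<\tau$ are fresh. Also, for $s\leq u\leq\tau$ the set $E[s,u]$ is connected and has at most $r+1$ points, so $Y(u)\leq r\log(1+r^{2})$. Summing over $s\leq u<\min(\tau,T)$, taking expectations and letting $T\to\infty$, we get
\[
\mathbb{E}(\tau-s\,|\,\mathcal{F}_{s})\leq\frac{r\log(1+r^{2})+Cr^{3/2}}{\log2}\leq C_{1}r^{3/2}.
\]
Let $K=\lceil2C_{1}r^{3/2}\rceil$. By Markov's inequality, $\mathbb{P}(|E[s,s+K]|\leq r\,|\,\mathcal{F}_{s})\leq\frac{1}{2}$, and this holds for every $s$. Applying it to $\lfloor(t-s)/K\rfloor$ consecutive intervals of length $K$ inside $[s,t]$ bounds the probability in the lemma by $2^{-\lfloor(t-s)/K\rfloor}$.
\end{proof}

\begin{defn*}
Let $0\leq s<t$ and $h=(t-s)^{4/7}$. The interval $[s,t]$ is \textbf{good} if
\begin{enumerate}
\item[(a)] $|M(t)-M(u)|\leq h$ for all $u\in[s,t]$; and
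\item[(b)] $|E[s,t]|>4h/\epsilon$.
\end{enumerate}
Otherwise it is \textbf{bad}.
\end{defn*}

Any exponent strictly between $\frac{1}{2}$ and $\frac{2}{3}$ would give linear speed; $\frac{4}{7}$ balances the two errors below. Let $L=t-s$. By Azuma's inequality and a union bound over $u$, condition (a) fails with probability at most $2L\exp(-L^{1/7}/8)$, given $\mathcal{F}_{s}$. By lemma \ref{lem:range} with $r=4h/\epsilon$, condition (b) fails with probability at most $2\exp(-cL^{1/7})$, given $\mathcal{F}_{s}$. Thus
\begin{equation}
\mathbb{P}\big([s,t]\text{ is bad}\,\big|\,\mathcal{F}_{s}\big)\leq C_{2}\exp\big(-c_{2}(t-s)^{1/7}\big).\label{eq:bad}
\end{equation}

The next lemma holds for each individual path.

\begin{lem}
\label{lem:count}Let $m,t\geq1$ be integers, and suppose that $[s,t]$ is good for all $0\leq s\leq t-m$. Then one of the times $t-m,\dotsc,t-1$ is fresh.
\end{lem}

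\begin{proof}
Time $0$ is fresh, so we may assume $t>m$. Suppose that $N(t-m,t)=0$. Let $s\geq0$ be the earliest time for which
\[
\epsilon N(s,t)\leq(t-s)^{4/7},
\]
and put $h=(t-s)^{4/7}$. Then $s\leq t-m$, so $[s,t]$ is good. By (\ref{eq:decomp}) and (a),
\begin{equation}
E(t)_{1}-v_{1}\leq2\epsilon N(s,t)+h\leq3h\qquad\text{for all }v\in E[s,t].\label{eq:near}
\end{equation}
For $0\leq u<s$ the interval $[u,t]$ is good as well, so the minimality of $s$ gives $|M(t)-M(u)|\leq(t-u)^{4/7}<\epsilon N(u,t)$. By (\ref{eq:decomp}) again,
\begin{equation}
E(t)_{1}-E(u)_{1}>\epsilon N(u,t)\qquad\text{for all }0\leq u<s.\label{eq:far}
\end{equation}

Now take $v\in E[s,t]$, and let $u\leq t$ be the time of the first visit to $v$. If $u\geq s$ then $\epsilon N(u,t)\leq h$. If $u<s$ then (\ref{eq:near}) and (\ref{eq:far}) give $\epsilon N(u,t)<3h$. In both cases $N(u,t)$ is an integer between $0$ and $3h/\epsilon$. Different vertices $v$ give different fresh times $u$, and therefore different values of $N(u,t)$. Hence
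\[
|E[s,t]|\leq3h/\epsilon+1\leq4h/\epsilon,
\]
which contradicts (b).
\end{proof}

\begin{proof}[Proof of the theorem]
Fix an integer $m=m(\epsilon)\geq1$ such that
\[
\sum_{L\geq m}C_{2}\exp(-c_{2}L^{1/7})\leq\tfrac{1}{4}.
\]
Small values of $n$ are covered by increasing $C$, so let $n$ be large, and put $\ell=\lceil n^{7/8}\rceil$. Let $B_{1}$ be the event that $[0,n]$ contains a bad interval of length at least $\ell$. By (\ref{eq:bad}),
\[
\mathbb{P}(B_{1})\leq n^{2}C_{2}\exp(-c_{2}\ell^{1/7})\leq Ce^{-cn^{1/8}}.
\]

For $1\leq t\leq n$ let $\xi_{t}$ be the indicator that some interval $[s,t]$ with $s\geq0$ and $m\leq t-s\leq\ell$ is bad. Let $B_{2}$ be the event $\sum_{t}\xi_{t}>n/2$. The variable $\xi_{t}$ is $\mathcal{F}_{t}$-measurable, and $\mathbb{E}(\xi_{t}\,|\,\mathcal{F}_{t-\ell})\leq\frac{1}{4}$ by (\ref{eq:bad}) and the choice of $m$. Split $\{1,\dotsc,n\}$ into residue classes modulo $\ell$. Along each class the variables $\xi_{t}-\mathbb{E}(\xi_{t}\,|\,\mathcal{F}_{t-\ell})$ are martingale differences bounded by $1$. On $B_{2}$ there is a class, of size $k\geq\lfloor n/\ell\rfloor$, on which the $\xi_{t}$ add up to more than $k/2$, so that these differences add up to more than $k/4$. By Azuma's inequality,
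\[
\mathbb{P}(B_{2})\leq2\ell\exp\big(-\lfloor n/\ell\rfloor/32\big)\leq Ce^{-cn^{1/8}}.
\]

Suppose that neither $B_{1}$ nor $B_{2}$ occurs. Then lemma \ref{lem:count} applies to every $t$ with $\xi_{t}=0$, and there are at least $n/2$ such $t$. Each of them comes at most $m$ steps after a fresh time, and one fresh time serves at most $m$ of them. So $N(0,n)\geq n/(2m)$. Since $[0,n]$ is good, (\ref{eq:decomp}) gives
\[
E(n)_{1}\geq\frac{\epsilon n}{m}-n^{4/7}>\frac{\epsilon n}{2m}
\]
for $n$ large.
\end{proof}

\end{document}
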